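# A short proof of the Halász–Révész converse Markov inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb C$ be a convex domain of diameter $d$ and minimal width $w$, and let $p$ be a polynomial of degree $n$ with all its zeros in $K$. We give a one-page proof that $\|p'\|_K\ge \frac{w}{20d^2}\,n\,\|p\|_K$. The only analytic tool is the maximum principle. As a separate application, we obtain an order $n$ bound in $L^q(\partial K)$ for $q\ge1$, as conjectured by Glazyrina and Révész.

## 1. Introduction

A *convex domain* is a compact convex set $K\subset\mathbb C$ with nonempty interior. We write $d$ for its diameter and $w$ for its minimal width, so $0<w\le d$. Let $\mathcal P_n(K)$ be the set of polynomials of degree $n\ge1$ with all zeros in $K$, and let $\|\cdot\|_K$ be the maximum norm on $K$.

### Known results

Turán [8] showed that the least value of $\|p'\|_K/\|p\|_K$ on $\mathcal P_n(K)$ is $n/2$ for the unit disk, and is of order $\sqrt n$ for an interval. Erőd [1] obtained order $n$ for ellipses and some other domains. Levenberg and Poletsky [6] proved the lower bound $\sqrt n/(20d)$ for all compact convex sets.

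Révész [7], using an idea of Halász, proved that for every convex domain
$$
\|p'\|_K\ge c_0\,\frac{w}{d^2}\,n\,\|p\|_K\qquad(p\in\mathcal P_n(K)).
$$
The 2005 preprint states $c_0=0.0006$, and the journal version has $c_0=0.0003$. The latter is still the constant quoted by Komarov [5] in 2025. The factor $w/d^2$ is optimal [7], and Komarov's upper bound shows that $c_0$ cannot exceed $28$ for any $K$.

The proof in [7] is the simplest one I know of. It compares the maximum of $|p|$ with its values on a chord tilted slightly away from the normal. The zeros are divided into five regions, each with its own estimate, and one region requires Chebyshev's extremal theorem.

### What is new

**Theorem 1.** *For every convex domain $K$ and every $p\in\mathcal P_n(K)$,*
$$
\|p'\|_K\ \ge\ \frac1{20}\,\frac{w}{d^2}\,n\,\|p\|_K .
$$

This contains the main theorem of [7], with a constant more than 80 times larger than in either version. The main contribution is the proof. It measures the effect of a zero $z$ on a chord $[0,c]$ by $\operatorname{Re}\sqrt{1-c/z}$. Unlike the logarithm of a linear factor, this quantity is bounded below, so zeros near the chord need no special treatment. One algebraic inequality, (5) below, holds throughout $K\setminus\{0\}$. It replaces the five regional estimates and Chebyshev's theorem.

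Several ideas are retained from earlier work. The use of $p'/p$ at a maximum point is Turán's, and the tilted chord is Halász's. Joining a point of $K$ to a point far from the supporting line comes from Révész [7]. The lemma below is proved by the classical devices of opening a slit and reflecting zeros.

Section 2 is the complete proof of Theorem 1. Section 3 is an application and is not needed for it.

## 2. Proof of Theorem 1

Square roots are taken with nonnegative real part. Zeros are listed with multiplicity.

**Lemma.** *Let $p$ be a polynomial of degree $n$ with zeros $z_1,\dots,z_n\neq0$. If $|p|\le|p(0)|$ on the segment $[0,c]$, then*
$$
\sum_{j=1}^n\operatorname{Re}\sqrt{1-c/z_j}\ \le\ n .
$$

*Proof.* Put $v_j=\sqrt{1-c/z_j}$ and
$$
F(u)=\prod_{j=1}^n\frac{(1+v_ju)(1+\overline{v_j}\,u)}{(1+u)^2}.
$$
This function is holomorphic for $\operatorname{Re}u\ge0$ and at $\infty$. For real $s$,
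$$
|F(is)|=\prod_{j=1}^n\frac{|1+v_j^2s^2|}{1+s^2}
=\frac1{|p(0)|}\left|p\Big(\frac{s^2}{1+s^2}\,c\Big)\right| . \tag{1}
$$
The right side is at most $1$. By the maximum principle, $F(u)\le1=F(0)$ for $u>0$. Hence $0\ge F'(0)=2\sum_j(\operatorname{Re}v_j-1)$. ∎

*Proof of Theorem 1.*

**Step 1: normalization.** The maximum of $|p|$ on $K$ is attained at a boundary point. After a rigid motion, this point is $0$ and $K\subset\{\operatorname{Im}z\ge0\}$. Let $A$ be a highest point of $K$, so that $\operatorname{Im}A\ge w$. We may assume $\operatorname{Re}A\le0$: otherwise reflect $K$ in the imaginary axis and replace $p(z)$ by $\overline{p(-\bar z)}$. Put
$$
M=\left|\frac{p'(0)}{p(0)}\right|=\Big|\sum_j\frac1{z_j}\Big|\ \ge\ \sum_j\frac{\operatorname{Im}z_j}{|z_j|^2}. \tag{2}
$$
It suffices to show that $M\ge wn/(20d^2)$.

Write $z=x+iy$ and $r=|z|$, and set $\tau=w/(8d)\le 1/8$. The line $x=\tau y$ meets $K$ in a segment $[0,c]$, where $c=h(\tau+i)$ and $h\ge0$.

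Suppose that no point of $K$ has $x>\tau y$. Then the $z_j$ lie in a sector with vertex $0$ and opening $\pi/2+\arctan\tau<2\pi/3$, and the $1/z_j$ lie in the conjugate sector. Projecting onto its bisector gives $M\ge\frac12\sum_j1/|z_j|\ge n/(2d)$, which is enough. So assume that $K$ has points with $x>\tau y$.

**Step 2: the angle subtended by the chord.** Let $z\in K$ have $x>\tau y$. Then $z$ and $A$ lie strictly on opposite sides of the line. By convexity, the open segment from $z$ to $A$ meets $[0,c]$. In particular $h>0$, and the angle $\alpha=\angle\,0zc$ is at least $\angle\,0zA$. Therefore, taking imaginary parts,
$$
2\sin\frac\alpha2\ \ge\ \left|\frac{A-z}{|A-z|}+\frac{z}{|z|}\right|
\ \ge\ \frac{\operatorname{Im}A-y}{d}+\frac yd\ \ge\ \frac wd=8\tau . \tag{3}
$$

**Step 3: one inequality for all points.** For any $z\in K\setminus\{0\}$, write $\sqrt{1-c/z}=\xi+i\eta$. Squaring gives
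$$
\xi^2-1=\eta^2-\frac{h}{r^2}(\tau x+y),\qquad
2\xi|\eta|=\frac h{r^2}\,|x-\tau y| . \tag{4}
$$
If $x>\tau y$, then $1-c/z=(c-z)/(0-z)$ has argument $\pm\alpha$. So (3) gives $|\eta|=\xi\tan(\alpha/2)\ge4\tau\xi$, and thus $\eta^2\ge 2\tau\cdot2\xi|\eta|$. Consequently, for every $z\in K\setminus\{0\}$,
$$
\eta^2\ \ge\ \frac{2\tau h}{r^2}\max(x-\tau y,\,0)\ \ge\ \frac{\tau h}{r^2}\,\big(x+|x|-2\tau y\big).
$$
Insert this in (4), and use $|x|\ge r-y$ and $1+\tau+2\tau^2\le 5/4$. The result is
$$
\xi^2-1\ \ge\ h\Big(\frac{\tau}{r}-\frac54\,\frac{y}{r^2}\Big). \tag{5}
$$

**Step 4: summation.** Since $\xi^2\le|z-c|/r\le d/r$ and $r\le d$, we have
$$
1\le 1+\xi\le 2\sqrt{d/r}\le 2d/r . \tag{6}
$$
Dividing (5) by $1+\xi$ therefore gives
$$
\xi-1\ \ge\ h\Big(\frac{\tau}{2d}-\frac54\,\frac y{r^2}\Big).
$$
Sum this over the zeros of $p$. By the Lemma and (2),
$$
0\ \ge\ h\Big(\frac{\tau n}{2d}-\frac54M\Big).
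$$
As $h>0$, we conclude that $M\ge\dfrac{2\tau n}{5d}=\dfrac{wn}{20d^2}$. ∎

## 3. An application to integral norms

Write $\|f\|_q^q=\int_{\partial K}|f|^q\,|dz|$. Glazyrina and Révész conjectured that every convex domain admits a bound $\|p'\|_q\ge c_Kn\|p\|_q$ on $\mathcal P_n(K)$; see [2] and [3, Conjecture 1]. They proved it for several classes, including domains of positive depth [2] and polygons [4]. For general convex domains and $q\ge1$ they obtained the order $n/\log n$ [3], which is the best general bound I know of. Inequality (5) yields the conjectured order for all $q\ge1$.

**Theorem 2.** *For every convex domain $K$, every $1\le q<\infty$ and every $p\in\mathcal P_n(K)$,*
$$
\|p'\|_q\ \ge\ \frac{1}{800}\,\frac{w^2}{d^3}\,n\,\|p\|_q .
$$

No optimality is claimed for the factor $w^2/d^3$. Part (b) of the proof uses the fact that a short chord cuts off a short arc, which also appears in [3, §2].

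*Proof.* Normalize $p$ so that $\|p\|_K=1=p(\zeta_0)$ for some $\zeta_0\in\partial K$. Put
$$
\lambda=\frac{wn}{80d^2}=\frac{\tau n}{10d},\qquad
E=\{\zeta\in\partial K:\ |p'(\zeta)|<\lambda|p(\zeta)|\}.
$$
In Section 2, the maximality of $|p(0)|$ was used only to ensure $p(0)\ne0$ and to apply the Lemma. We may therefore make the same construction with any $\zeta\in E$ as the origin. The sector case of Step 1 cannot occur, because $M<\lambda<n/(2d)$. So we obtain a chord of height $h=h(\zeta)>0$ for which (1)–(6) hold.

**(a) For $\zeta\in E$ we have $|p(\zeta)|\le e^{-5\lambda h(\zeta)/2}$.**

Take $\zeta$ as the origin, and let $\xi_j=\operatorname{Re}v_j$. By (1) and the maximum principle,
$$
\frac1{|p(0)|}\ \ge\ F(1)\ \ge\ \prod_j\Big(\frac{1+\xi_j}2\Big)^2 .
$$
The inequality $\log X\ge1-1/X$, together with (5) and (6), gives
$$
\log\frac{1+\xi}{2}\ \ge\ \frac{\xi^2-1}{(1+\xi)^2}\ \ge\ h\Big(\frac\tau{4d}-\frac54\,\frac y{r^2}\Big).
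$$
Summing over the zeros and using (2), we obtain
$$
-\log|p(0)|\ \ge\ 2h\Big(\frac{\tau n}{4d}-\frac54\lambda\Big)=\frac52\lambda h .
$$

**(b) For $t>0$, the set $\{\zeta\in E:h(\zeta)\le t\}$ has outer arc-length measure at most $45td/w$.**

Take such a point as the origin. If $z\in K$ has $x>\tau y$, then Step 2 provides a point $z'=z+\sigma(A-z)\in[0,c]$ with $0<\sigma<1$. Hence
$$
\max(y,\sigma w)\le\operatorname{Im}z'\le h,\qquad
0<x\le\tau h+\sigma d\le\frac{9hd}{8w}.
$$
So the convex set $K\cap\{x\ge\tau y\}$ lies in a rectangle of perimeter less than $\ell:=5td/w$. The arc of $\partial K$ from $0$ to $c$ on this side therefore has length less than $\ell$.

This arc contains the point $0$, where $-i$ is an outer normal. It also contains a point maximizing $x-\tau y$ on $K$, where $1-i\tau$ is an outer normal. The angle between these normals is $\pi/2-\arctan\tau>1.4$.

Now parametrize $\partial K$ counterclockwise by arc length $s\in\mathbb R$, with period $P$. Let $\varphi(s)$ be a nondecreasing choice of the angle of the outer normal, with $\varphi(s+P)=\varphi(s)+2\pi$. We have shown that $\varphi(s+\ell)-\varphi(s-\ell)>1.4$ at every point of the set in question. On the other hand,
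$$
\int_0^P\big(\varphi(s+\ell)-\varphi(s-\ell)\big)\,ds=4\pi\ell ,
$$
and the integrand is nonnegative. So the outer measure of the set is at most $4\pi\ell/1.4<9\ell=45td/w$.

**(c) The integral $I=\int_{\partial K}|p|^{q-1}|p'|\,|dz|$ is at least $2/q$.**

The harmonic function $\operatorname{Re}p$ vanishes somewhere in $K$, so $\operatorname{Re}p(\zeta_1)\le0$ for some $\zeta_1\in\partial K$. The function $g=|p|^{q-1}p$ therefore satisfies $|g(\zeta_0)-g(\zeta_1)|\ge1$. It is Lipschitz along $\partial K$, with $|dg/ds|\le q|p|^{q-1}|p'|$ almost everywhere. Integrating over both arcs between $\zeta_0$ and $\zeta_1$ gives $qI\ge2$.

**Conclusion.** Let $u>0$. By (a), a point of $E$ with $|p|^q>e^{-u}$ has $h\le 2u/(5q\lambda)$. By (b), these points form a set of measure at most $18ud/(q\lambda w)$. Using (c), we get
$$
\int_E|p|^q\,|dz|\ \le\ \frac{18d}{q\lambda w}\int_0^\infty ue^{-u}\,du
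=\frac{18d}{q\lambda w}\ \le\ \frac{9d}{\lambda w}\,I .
$$
On $\partial K\setminus E$ we have $|p|^q\le|p|^{q-1}|p'|/\lambda$, so this part of the boundary contributes at most $I/\lambda$. Adding the two parts, and using $w\le d$ and Hölder's inequality, we find
$$
\|p\|_q^q\ \le\ \frac{10d}{\lambda w}\,I\ \le\ \frac{800\,d^3}{w^2n}\,\|p\|_q^{q-1}\|p'\|_q .
$$
This is the stated inequality. ∎
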